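\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\cT{\mathcal{T}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}

\title{The Erd\H{o}s--S\'os theorem in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Erd\H{o}s--S\'os theorem states that average degree greater than $k-2$ forces every tree on $k$ vertices. We prove a random analogue for trees of every size and of growing maximum degree. For each $\eps>0$ there is $C>0$ such that if
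\[p\ge C\Delta\log(eN/k)/k,\]
then, with high probability, every subgraph of $G(N,p)$ with average degree at least $(1+\eps)pk$ contains every tree with $k$ vertices and maximum degree at most $\Delta$. The average degree is asymptotically best possible, and the bound on $p$ is best possible up to the value of $C$ whenever $\Delta$ is bounded or $k$ is linear in $N$. Ara\'ujo, Moreira and Pavez-Sign\'e had proved the case in which both of these conditions hold. We deduce the result from a deterministic theorem that also covers pseudorandom graphs. The proof embeds the tree along a random walk and uses no regularity lemma.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in probabilistic combinatorics is whether an extremal theorem survives when the complete graph is replaced by the random graph $G(N,p)$. Let $\ex(G,F)$ denote the largest number of edges in an $F$-free subgraph of $G$. For a fixed graph $F$ with $\chi(F)=r+1\ge3$ and any $\eta>0$, Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} proved that there is $C>0$ such that, with high probability,
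\begin{equation}\label{eq:turan}
\ex\big(G(N,p),F\big)\le\Big(1-\frac1r+\eta\Big)p\binom N2\qquad\text{if }p\ge CN^{-1/m_2(F)}.
\end{equation}
Here $m_2(F)$ is the maximum of $(e(F')-1)/(v(F')-2)$ over subgraphs $F'$ with at least three vertices. This paper concerns the corresponding problem for trees.

The extremal theorem for trees was conjectured by Erd\H{o}s and S\'os~\cite{Erd} in the early 1960s: every graph with average degree greater than $k-2$ contains every tree on $k$ vertices. After many partial results, among them~\cite{BPS,DPRS,Pok,RS}, it was proved in 2026 by GPT-6 Astra; see~\cite{Fre,RiS,Woo} for expositions. Its natural random analogue says that, for subgraphs of $G(N,p)$, an average degree slightly above $pk$ suffices. As in the dense case, one obtains such a statement with a loss of a factor of two by passing to a subgraph of large minimum degree, and the problem is to remove this factor.

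Let $\cT(k,\Delta)$ be the class of trees with $k$ vertices and maximum degree at most $\Delta$, and call a graph \emph{$\cT(k,\Delta)$-universal} if it contains all of them. In their study of Ramsey goodness in random graphs, Ara\'ujo, Moreira and Pavez-Sign\'e~\cite{AMP} proved the random analogue when $\Delta$ is a constant and $k$ is linear in $N$, building on the local resilience theorem of Balogh, Csaba and Samotij~\cite{BCS}. Mirabi~\cite{Mir} deduced a version for random subgraphs of dense graphs, again with $\Delta$ constant, motivated by a conjecture of Christoph, M\"uyesser and Wigderson~\cite{CMW}. The argument of~\cite{AMP} rests on the sparse regularity lemma, which says nothing about subgraphs with $o(pN^2)$ edges, and so it cannot reach trees with $k=o(N)$. For paths of such lengths, Balogh, Dudek and Li~\cite{BDL} determined $\ex(G(N,p),P_k)$ up to a constant factor.

Our main theorem removes both the restriction on the size of the tree and the assumption of bounded degree. In it, $k$, $\Delta$ and $p$ may depend on $N$ arbitrarily.

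\begin{theorem}\label{thm:main}
For every $\eps>0$ there exists $C>0$ such that the following holds. If $2\le k\le N$, $\Delta\ge2$ and
\begin{equation}\label{eq:p}
p\ge \frac{C\Delta\log(eN/k)}{k},
\end{equation}
then, with high probability as $N\to\infty$, every subgraph of $G(N,p)$ with average degree at least $(1+\eps)pk$ is $\cT(k,\Delta)$-universal.
\end{theorem}

Theorem~\ref{thm:main} is sharp in three ways. First, a typical set of $k-1$ vertices spans average degree about $pk$. Second, suppose that $pk$ is large, take any $2k$ vertices, and delete those with more than $4pk$ neighbours among them. What remains typically has average degree above $3pk/2$, so $p=\Omega(\Delta/k)$ is necessary. Third, it is shown in~\cite{BDL} that if $3k\le N\le ke^{2k}$ and $1/N\le p\ll\log(N/k)/k$, then $\ex(G(N,p),P_{k+1})\gg pkN$. Hence~\eqref{eq:p} is optimal up to the value of $C$ for bounded degree trees of any size, and for linear size trees of any degree. When both $\Delta$ and $N/k$ tend to infinity, we do not know whether the full product in~\eqref{eq:p} is needed.

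We record some consequences. The last is an approximate Ramsey goodness theorem, in the spirit of~\cite{AMP}, for an arbitrary graph $F$ and trees of degree up to a constant multiple of $pN$.

\begin{corollary}\label{cor:apps}
For every $\eps>0$ and every graph $F$ with $\chi(F)=r+1\ge3$ there exists $C>0$ such that each of the following holds with high probability as $k\to\infty$.
\begin{enumerate}[(a)]
\item If $k\le\eps N$ and~\eqref{eq:p} holds, then $\ex(G(N,p),T)=(1\pm2\eps)pkN/2$ for all $T\in\cT(k,\Delta)$.
\item If $q=q(k)\ge2$, $N\ge(1+\eps)qk$ and $p\ge C\Delta(\log q)/k$, then every $q$-colouring of the edges of $G(N,p)$ has a $\cT(k,\Delta)$-universal colour class.
\item If $N\ge(r+\eps)k$ and $p\ge C\max\{k^{-1/m_2(F)},\Delta/k\}$, then in every blue-red colouring of the edges of $G(N,p)$ there is a blue $F$ or the red graph is $\cT(k,\Delta)$-universal.
\end{enumerate}
\end{corollary}

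We use only one property of the random graph, and it passes to subgraphs.

\begin{definition}
A graph $G$ is \emph{$(p,k,\Delta,\beta)$-sparse} if, for every $Y\subseteq V(G)$ with $|Y|\le2k$, at most $\beta|Y|/\Delta$ vertices have more than $p|Y|+\beta pk$ neighbours in $Y$.
\end{definition}

\begin{theorem}\label{thm:det}
For every $\eps>0$ there exists $\beta>0$ such that the following holds for all $\Delta\ge2$, $p\in(0,1]$ and $k$ with $pk\ge\Delta/\beta$. Every $(p,k,\Delta,\beta)$-sparse graph with average degree at least $(1+\eps)pk$ is $\cT(k,\Delta)$-universal.
\end{theorem}

There is no condition on the order or the maximum degree of the host graph. For $p=1$ every graph is sparse, and we recover the approximate Erd\H{o}s--S\'os theorem for $\Delta\le\beta k$. Theorem~\ref{thm:det} also applies to pseudorandom graphs. Below, $e(X,Y)$ counts ordered pairs of adjacent vertices.

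\begin{corollary}\label{cor:pseudo}
For every $\eps>0$ there exists $C>0$ such that the following holds. Suppose that $e_\Gamma(X,Y)\le p|X||Y|+\lambda\sqrt{|X||Y|}$ for all $X,Y\subseteq V(\Gamma)$, and that $pk\ge C(\lambda\sqrt\Delta+\Delta)$. Then every subgraph of $\Gamma$ with average degree at least $(1+\eps)pk$ is $\cT(k,\Delta)$-universal.
\end{corollary}

Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:tools} collects the basic embedding tools and Section~\ref{sec:walks} develops the random walk argument. We treat host graphs with no large degrees in Section~\ref{sec:bounded} and prove Theorem~\ref{thm:det} in Section~\ref{sec:det}. Theorem~\ref{thm:main} and the corollaries are deduced in Section~\ref{sec:random}.

\section{Overview}\label{sec:overview}

\subsection{Paying for the tree}
In a sparse graph, $m$ used vertices block at most about $pm$ neighbours of almost every vertex. A random set containing a proportion $q$ of the vertices can therefore supply about $q\deg(v)/p$ children to parents of degree $\deg(v)$. So we may say that a child of $v$ costs $p/\deg(v)$ and that our budget is $1$. If the tree follows a stationary random walk in a graph of average degree $\bar d$, then each vertex has expected cost exactly $p/\bar d$, and the whole tree is affordable once $\bar d>pk$. This bookkeeping was suggested by the random orderings in the proof of the Erd\H{o}s--S\'os theorem. Tree-indexed walks were used earlier for embedding by Sudakov and Vondr\'ak~\cite{SV}.

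We cannot follow the walk exactly, because we do not control which unused neighbour we receive. We can control its class in a partition with boundedly many classes, and this lets us imitate the walk for any bounded number of steps (Lemma~\ref{lem:walk}). The main difficulty is that over longer stretches the embedding may drift towards expensive vertices.

\subsection{Controlling the drift}
Suppose first that all degrees are $O(pk)$. We pass to a subgraph of the bipartite double cover in which sets of size $O(k)$ expand. If it has $O(k)$ vertices, then the walk mixes in bounded time and no drift builds up.

Otherwise we split the tree into a trunk with few leaves and twigs of bounded size. We find a pair of sets $(A_0,A_1)$ from which twigs can be grown at close to the average cost (Lemma~\ref{lem:hub}), and we keep almost all of the trunk inside a small random part of this pair. Locally there is far too little room for the trunk there. However, the walk spreads over many more than $k$ vertices, so an occasional short jump takes the trunk to a fresh region of the pair. In this way the trunk costs almost nothing. The division into a small case and an expanding case is in the spirit of the hyperstability theorems of~\cite{CMW,Pok}, although we do not use them.

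\subsection{Vertices of large degree}
If edges at vertices of very large degree are essentially separate from the other edges, then we reduce either to the previous case or to a bipartite graph, which is easy. If not, a single step from a vertex of large degree serves as a jump. Then at least half of the tree costs almost nothing, and the minimum degree pays for the rest.

\section{Trees in sparse graphs}\label{sec:tools}

Until the end of Section~\ref{sec:det} we assume that $0<\eps\le1/200$, that $G$ is $(p,k,\Delta,\beta)$-sparse, and that
\[d:=pk\ge\Delta/\beta.\]
The constant $\beta$ is chosen last, and is always sufficiently small in terms of all other constants. In particular, $k\ge d\ge1/\beta$ are large. No constant depends on $p$, $k$ or $\Delta$. Twice we select a constant, depending on $G$ or on the tree, from a finite list fixed in advance, and then $\beta$ is taken small for every member of the list. We fix $T\in\cT(k,\Delta)$ and root it at a leaf, so that every vertex has at most $\Delta-1$ children.

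We write $\deg(v,Y)$ for the number of neighbours of $v$ in $Y$. Sparseness gives, for $\beta\le\theta\le1$,
\begin{equation}\label{eq:few}
\text{if $|Y|\le\theta k$, then at most $\beta k/\Delta$ vertices $v$ have $\deg(v,Y)>2\theta d$.}
\end{equation}

The first lemma is an online form of the argument of Friedman and Pippenger~\cite{FP}, as refined by Haxell~\cite{Hax}; see also~\cite{FFP}.

\begin{lemma}\label{lem:pool}
Let $0<\delta\le1$, $m\le k$ and $Y\subseteq V(G)$, and call $v$ \emph{eligible} if $\deg(v,Y)\ge pm+\delta d$. Suppose that at most $m$ requests arrive one by one, each made by an eligible vertex, and at most $\Delta$ by the same vertex. Then each request can be answered on arrival with a neighbour in $Y$ of the vertex that made it, so that all answers are distinct.
\end{lemma}

\begin{proof}
For a set $X$ of eligible vertices, let $\Gamma(X)$ be the set of vertices of $Y$ with a neighbour in $X$. If $|\Gamma(X)|<m+\delta k/2$, then each vertex of $X$ has more than $p|\Gamma(X)|+\beta d$ neighbours in $\Gamma(X)$, and so $|X|\le\beta|\Gamma(X)|/\Delta$. Hence
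\begin{equation}\label{eq:exp}
|\Gamma(X)|\ge\min\{\Delta|X|/\beta,\ m+\delta k/2\}.
\end{equation}
Let $U$ be the set of answers given so far, let $q(v)$ be $\Delta$ minus the number of answers given to $v$, and put
\[\sigma(X)=|\Gamma(X)\setminus U|-\sum_{v\in X}q(v),\qquad b=2\beta k/\Delta\ge2.\]
We maintain that $\sigma(X)\ge0$ whenever $|X|\le2b$. As $2b\Delta<\delta k/2$, inequality~\eqref{eq:exp} shows that this holds initially, and that $\sigma(X)>0$ at all times when $b<|X|\le2b$. Call $X$ \emph{tight} if $|X|\le2b$ and $\sigma(X)=0$. Tight sets have size at most $b$ and $\sigma$ is submodular, so a union of tight sets is tight.

When $v$ makes a request, let $X$ be the union of the tight sets not containing $v$. Since $\sigma(X\cup\{v\})\ge0=\sigma(X)$ and $q(v)\ge1$, the vertex $v$ has a neighbour in $Y\setminus(U\cup\Gamma(X))$, and we answer with it. This does not decrease $\sigma$ on tight sets or on sets containing $v$, and it decreases $\sigma$ by at most one on all other sets.
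\end{proof}

We call $Y$ a \emph{pool of capacity $m$}. A vertex of $T$ is embedded \emph{from the pool} when the image of its parent makes a request. The root of $T$ can be embedded by one extra request from any eligible vertex, and this respects the limit of $\Delta$ requests per vertex.

The next lemma allows us to discard a small set of vertices.

\begin{lemma}\label{lem:clean}
Let $0<\delta\le1/2$ and $|U|\le\delta k$. There is a set $E$ with $|E|\le\beta k/\Delta$ such that every vertex outside $E$ has at most $4\delta d$ neighbours in $U\cup E$.
\end{lemma}

\begin{proof}
Starting with $E=\emptyset$, repeatedly add to $E$ a vertex with more than $4\delta d$ neighbours in $U\cup E$. If $|E|$ reached $\lfloor\beta k/\Delta\rfloor+1$, then $Y=U\cup E$ would contradict~\eqref{eq:few} with $\theta=2\delta$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\delta,J,L>0$ be constants and let $V_0$ be a set of vertices of degree at most $Ld$. Let $\mathcal Y$ be a family of at most $J$ subsets of $V_0$, and let $q_1,\dots,q_J\ge0$ sum to $1$. Then there is a partition $V_0=R_1\cup\dots\cup R_J$ such that, for all $v\in V(G)$, $Y\in\mathcal Y$ and $i\in[J]$,
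\[\big|\deg(v,Y\cap R_i)-q_i\deg(v,Y)\big|\le\delta\max\{d,\deg(v)\}.\]
\end{lemma}

\begin{proof}
Put each vertex of $V_0$ independently into $R_i$ with probability $q_i$, and write $d_v=\max\{d,\deg(v)\}$. By Hoeffding's inequality, the conclusion fails at $v$ with probability at most $2J^2e^{-2\delta^2d_v}$. This event is mutually independent of all but at most $Ld\cdot d_v$ of the others. With $x_v=e^{-\delta^2d_v}$ and $d$ large, we have
\[x_v\big(1-e^{-\delta^2d}\big)^{Ld\cdot d_v}\ge e^{-3\delta^2d_v/2}\ge2J^2e^{-2\delta^2d_v},\]
so the general Lov\'asz local lemma applies.
\end{proof}

We refer to the $q_i$ as the \emph{proportions} of the parts. Recall that the \emph{$\ell$-core} of a graph is its largest subgraph of minimum degree at least $\ell$.

\begin{lemma}\label{lem:core}
Let $0<\theta\le1\le L$ and $\ell\le\theta d/3$. Let $B$ be a graph with all degrees in $[\theta d,Ld]$, and let $|U|\le k$. Then the $\ell$-core of $B-U$ omits at most $4Lk/\theta$ vertices of $B$.
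\end{lemma}

\begin{proof}
Delete $U$, and then successively delete vertices of degree less than $\ell$. Suppose that $m$ further vertices are deleted. Each has at least $2\theta d/3$ neighbours that were deleted earlier. Counting these edges from their earlier ends gives $2\theta dm/3\le Ldk+\ell m$, so $m\le3Lk/\theta$.
\end{proof}

\section{Random walks}\label{sec:walks}

In this section and the next, $L\ge1$ is a constant, and $G$ has maximum degree at most $Ld$ and average degree at least $(1+90\eps)d$.

\subsection{An expanding subgraph of the double cover}
For sets $Z_0,Z_1\subseteq V(G)$, which may overlap, let $H(Z_0,Z_1)$ be the bipartite graph whose \emph{sides} are disjoint copies of $Z_0$ and $Z_1$, with adjacency inherited from $G$. We identify a subset of one side with the corresponding subset of $V(G)$. Words such as `distinct', `used' and `disjoint' always refer to $V(G)$. We write $\vol(S)=\sum_{v\in S}\deg_H(v)$. The extremal choice in the next proof follows Koml\'os and Szemer\'edi~\cite{KS}.

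\begin{lemma}\label{lem:expander}
Let $\Lambda\ge1$ and $\alpha=\eps/(2L\log_2(8\Lambda))$. There is a graph $H=H(Z_0,Z_1)$ with average degree at least $(1+89\eps)d$, all degrees in $[d/2,Ld]$, and $|Z_0|,|Z_1|>k/4$, such that
\[e_H(S,V(H)\setminus S)\ge\alpha\vol(S)\qquad\text{whenever }|S|\le\min\{|H|/2,\Lambda k\}.\]
\end{lemma}

\begin{proof}
Let $\psi(x)$ be the point of $[0,\log_2(8\Lambda)]$ nearest to $\log_2(4x/k)$. Choose a non-empty $H=H(Z_0,Z_1)$ maximising $\bar d(H)-2L\alpha d\,\psi(|H|)$, where $\bar d$ denotes average degree. Comparison with $Z_0=Z_1=V(G)$ gives $\bar d(H)\ge(1+89\eps)d$. Since $\psi$ is non-decreasing, no subgraph of $H$ has larger average degree, and so $H$ has minimum degree at least $\bar d(H)/2>d/2$. If the smaller side, say $Z_1$, had at most $k/4$ vertices, then sparseness would give $|Z_0|\le\beta|Z_1|/\Delta<|Z_1|$, a contradiction.

For non-empty $S$ as in the statement we therefore have $\psi(|H|)-\psi(|S|)\ge1$. So $H[S]$ has average degree at most $\bar d(H)-2L\alpha d$, while $H-S$ has average degree at most $\bar d(H)$. It follows that at least $L\alpha d|S|\ge\alpha\vol(S)$ edges leave $S$.
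\end{proof}

Fix such an $H$, and replace $G$ by $G[Z_0\cup Z_1]$. Let $P$ be the transition operator of the simple random walk on $H$ and let $\pi$ be its stationary distribution. Norms and inner products are taken in $L^2(\pi)$, and $P^t(v,S)$ is the probability that the walk from $v$ is in $S$ after $t$ steps. The \emph{cost} of $v\in V(H)$ is $c(v)=d/\deg_H(v)\in[0,2]$, and
\begin{equation}\label{eq:mean}
\E_\pi c=d/\bar d(H)\le1-50\eps.
\end{equation}
Put $\rho=1-\alpha^2/2$. Cheeger's inequality~\cite{Chu1} and its version for Dirichlet eigenvalues~\cite{Chu2} give the following two facts.
\begin{enumerate}[(C1)]
\item If $|H|\le2\Lambda k$, then $1$ and $-1$ are simple eigenvalues of $P$, and all other eigenvalues have absolute value at most $\rho$.
\item If $|H|>2\Lambda k$ and $f,g$ are supported on a common set of at most $\Lambda k$ vertices, then $\langle f,Pg\rangle\le\rho\|f\|\|g\|$.
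\end{enumerate}
A standard truncation turns (C2) into the statement that the walk spreads out.

\begin{lemma}\label{lem:spread}
Suppose that $|H|>2\Lambda k$, and let $\tau\in(0,1)$ and $D\subseteq V(H)$ satisfy $4L|D|\le\tau\Lambda k$. For every $t$, at most $2L\rho^{2t}|D|/\tau^2$ vertices $v$ have $P^t(v,D)>2\tau$.
\end{lemma}

\begin{proof}
Let $g_t=\max\{P^t1_D-\tau,0\}$. The $\pi$-measures of any two vertices differ by a factor of at most $2L$, and $\E_\pi P^t1_D=\pi(D)$. So $g_t$ is supported on at most $2L|D|/\tau\le\Lambda k/2$ vertices. As $0\le g_{t+1}\le Pg_t$, (C2) gives
\[\|g_{t+1}\|^2\le\langle g_{t+1},Pg_t\rangle\le\rho\|g_{t+1}\|\|g_t\|.\]
Thus $\|g_t\|^2\le\rho^{2t}\pi(D)$, and the lemma follows from Markov's inequality.
\end{proof}

\subsection{Embedding along the walk}
Given $s\in\mathbb N$, put $\xi=\eps/(2s)$ and define a partition $\cP_s$ of $V(G)$ as follows. Two vertices are in the same class if they belong to the same sets among $Z_0,Z_1$, and their copies on each side have the same value of $\lfloor P^tc/\xi\rfloor$ for every $0\le t\le s$. The number of classes is at most some $J=J(\eps,s)$.

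Given $\delta>0$ and disjoint sets $W_1,\dots,W_Q\subseteq V(G)$, call a vertex $v$ \emph{typical} if
\[\deg(v,Y\cap W_i)\ge(1-\eps)\deg(v,Y)/Q-\delta d\qquad\text{for all $Y\in\cP_s$ and $i\in[Q]$.}\]
We write $\ch(x)$ for the number of children of a vertex $x$ in a rooted forest.

\begin{lemma}\label{lem:walk}
Given $\eps$, $L$ and $s$, there are $Q\in\mathbb N$ and $\delta>0$ such that the following holds. Let $W_1,\dots,W_Q$ be disjoint sets whose union $W$ consists of typical vertices. Let $F$ be a rooted forest with at most $2k$ edges and with $\ch(x)\le\Delta$ for all $x$, whose roots are mapped to distinct typical vertices of $H$ outside $W$. Suppose that numbers $b(x)$ satisfy the following, whenever $x$ has depth $t$ and its root is mapped to $v$.
\begin{enumerate}[(i)]
\item If $t\le s$, then $b(x)\ge P^tc(v)$.
\item If $t>s$, then $b(x)\ge P^sc(u)$ for every $u\in W$ on the side of $H$ reached from $v$ in $t-s$ steps.
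\end{enumerate}
If $\sum_x\ch(x)b(x)\le(1-11\eps)k$, then the map extends to an embedding of $F$ in $G$ which sends all other vertices into $W$.
\end{lemma}

\begin{proof}
Put $\zeta=\xi/(4J)$ and $a_j=(1+\eps)^j\zeta d$, and let $I$ be the number of $j\ge0$ with $a_j\le Ld$. Let $Q=\lceil\max\{L,I/\eps\}\rceil$ and $\delta=\eps\zeta/(2Q)$. We build a random homomorphism $\varphi:F\to H$ from the roots downwards.

\medskip
\noindent\textbf{The process.} Suppose that $\varphi(x)=v$ and that we are to embed a child $y$ of $x$. The side of $H$ opposite to $v$ is a union of classes of $\cP_s$. Call such a class $Y$ \emph{available} if $\deg(v,Y)\ge\zeta d$. The other classes contain at most a proportion $2J\zeta=\xi/2$ of the $H$-neighbours of $v$. Choose an available class $Y$ with probability proportional to $\deg(v,Y)$, and add $p/\deg(v,Y)$ to the \emph{load} of $Y$. Let $j$ be such that $a_j\le\deg(v,Y)<a_{j+1}$.

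We embed $y$ from the pool currently assigned to the pair $(Y,j)$. If there is none, or if it is full, we first assign to $(Y,j)$ one of the sets $Y\cap W_i$ not assigned before, as a pool of capacity
\[m_j=\lfloor(1-2\eps)a_j/(pQ)\rfloor\le k.\]
Since $v$ is typical, $\deg(v,Y\cap W_i)\ge pm_j+\delta d$, so Lemma~\ref{lem:pool} applies. If all $Q$ of these sets have already been assigned, the process \emph{fails}. After a failure we continue to choose classes and record loads by the same rule, but we map each vertex to an arbitrary neighbour of its parent's image in $Y\cap W$. If the process never fails, then $\varphi$ is an embedding in $G$.

A full pool assigned to $(Y,j)$ contributes at least $m_jp/a_{j+1}\ge(1-4\eps)/Q$ to the load of $Y$. At any time, at most $I\le\eps Q$ of the pools assigned in $Y$ are not full. So if the process fails, then some class has load at least $1-5\eps$.

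\medskip
\noindent\textbf{The expected cost.} For $t<s$, the function $P^tc$ takes values in $[0,2]$ and varies by less than $\xi$ on each class. Hence, conditionally on the past, the expectation of $P^tc(\varphi(y))$ is at most $P^{t+1}c(\varphi(x))+2\xi$. Iterating this at most $s$ times and using (i) or (ii), we get $\E\,c(\varphi(x))\le b(x)+\eps$ for every $x$. Thus
\[S=\frac1k\sum_x\ch(x)\,c(\varphi(x))\]
has expectation at most $1-9\eps$. By Markov's inequality, $S\le1-8\eps$ with probability at least $\eps$.

\medskip
\noindent\textbf{The loads.} Fix a class $Y$. In the step described above, its load increases by at most $1/(\zeta k)$, and the conditional expectation of the increase is at most
\[\frac{\deg(v,Y)}{(1-\eps)\deg_H(v)}\cdot\frac p{\deg(v,Y)}=\frac{c(v)}{(1-\eps)k}.\]
The load minus the sum of these conditional expectations is a martingale with variance at most $2/(\zeta^2k)$. By Chebyshev's inequality, with probability at least $1-2J/(\eps^2\zeta^2k)>1-\eps$, every class has final load at most $S/(1-\eps)+\eps$. So with positive probability all loads are at most $1-6\eps$, and then the process does not fail.
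\end{proof}

\subsection{A cheap pair of sets}
In the next lemma it is essential that $\gamma$ depends on neither $r$ nor $s$. We achieve this with Rota's representation of the powers of $P$ by a martingale~\cite{Rot}.

\begin{lemma}\label{lem:hub}
There is $\gamma=\gamma(\eps)\in(0,1/4)$ such that the following holds. Let $r,s\in\mathbb N$, and let $w_{i,t}\ge0$, for $i\in\{0,1\}$ and $0\le t\le s$, have sum at most $k$. Then there are non-empty sets $A_0,A_1$ on opposite sides of $H$ such that
\begin{enumerate}[(a)]
\item $\sum_{i,t}w_{i,t}\max_{v\in A_i}P^tc(v)\le(1-40\eps)k$;
\item $P(v,A_{1-i})\ge\gamma$ for $i\in\{0,1\}$ and all $v\in A_i$; and
\item $P^{2r}(v,A_0)\ge\gamma$ for all $v\in A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0,X_1,\dots$ be the stationary walk on $H$, and let $f\in\{c,Pc\}$. By reversibility,
\[M_t:=P^tf(X_t)=\E[f(X_0)\mid X_t,X_{t+1},\dots]\]
is a reverse martingale, and $\E[M_t\mid X_0]=P^{2t}f(X_0)$. The sequence $\E M_t^2$ is non-increasing and lies in $[0,4]$. So we may split $\{0,\dots,s\}$ into at most $16/\eps^2+1$ intervals, on each of which it varies by at most $\eps^2/4$. For such an interval $[a,b]$, Doob's inequality gives
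\[\E\max_{a\le t\le b}(M_t-M_b)^2\le4(\E M_a^2-\E M_b^2)\le\eps^2,\]
and therefore
\[\E_\pi\max_{a\le t\le b}P^{2t}f\le\E\max_{a\le t\le b}M_t\le\E_\pi c+\eps.\]
By~\eqref{eq:mean}, we obtain functions $g_1,\dots,g_h:V(H)\to[0,2]$, with $h\le32/\eps^2+2$, such that $\E_\pi g_j\le1-49\eps$ for all $j$, and such that for each $t\le s$ there is $j(t)$ with $P^tc\le g_{j(t)}$ pointwise.

Let $(v_0,v_1)$ be a uniformly random ordered edge of $H$, so that both ends have distribution $\pi$. By Markov's inequality, with probability at least $\eps$ we have
\begin{equation}\label{eq:goodedge}
\sum_{i,t}w_{i,t}\,g_{j(t)}(v_i)\le(1-48\eps)k.
\end{equation}
Let the \emph{type} of a vertex $v$ consist of its side and the numbers $\lfloor g_j(v)/\eps\rfloor$, for $j\in[h]$. The number of types is bounded in terms of $\eps$. So, for a suitable $\gamma=\gamma(\eps)$, there are two types such that, with probability at least $4\gamma$, the vertices $v_0,v_1$ have these types and satisfy~\eqref{eq:goodedge}. Let $A_0$ and $A_1$ be the sets of vertices of these two types. Then (a) holds, and it continues to hold for subsets.

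Now successively delete vertices that violate (b) or (c), and consider the probability that $(v_0,v_1)\in A_0\times A_1$. Deletions due to (b) reduce it by at most $\gamma$ in total. Let $S$ be the set of vertices deleted due to (c). Counting each pair in $S$ from the vertex deleted first gives $\langle1_S,P^{2r}1_S\rangle\le2\gamma\pi(S)$. On the other hand,
\[\langle1_S,P^{2r}1_S\rangle=\|P^r1_S\|^2\ge\pi(S)^2.\]
Thus $\pi(S)\le2\gamma$. The probability therefore drops by at most $3\gamma$, and the final sets are non-empty.
\end{proof}

\section{Host graphs with no large degrees}\label{sec:bounded}

\begin{prop}\label{prop:bounded}
If $G$ has maximum degree at most $Ld$ and average degree at least $(1+90\eps)d$, then $G$ contains $T$.
\end{prop}

Let $\gamma$ be given by Lemma~\ref{lem:hub}, let $r$ be a sufficiently large integer in terms of $\eps$, $L$ and $\gamma$, and set
\[\mu=r^{-2},\qquad\theta=\mu\gamma/4,\qquad\Lambda=r^5.\]
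Let $H$ be given by Lemma~\ref{lem:expander}, and note that $\rho^r=\exp(-\Omega(r/\log^2r))$. We consider two cases.

\subsection{The case $|H|\le2\Lambda k$}
Let $\bar c$ be the function that equals, on each side of $H$, the $\pi$-average of $c$ over that side. By (C1), $\|P^t(c-\bar c)\|\le2\rho^t$ for all $t$. Every vertex has $\pi$-measure at least $1/(4L\Lambda k)$. So for a large even constant $s$, at most $\eps k$ vertices satisfy $|P^{s-1}(c-\bar c)|>\eps$. By~\eqref{eq:few}, applied to each side, all but at most $\beta k$ vertices of $H$ have at most a proportion $4\eps$ of their neighbours among these. Hence, outside a set $U$ of at most $\beta k$ vertices,
\begin{equation}\label{eq:mixed}
P^sc\le\bar c+9\eps.
\end{equation}

There are two ways to assign the bipartition classes of $T$ to the sides of $H$. Write $\bar c(x)$ for the value of $\bar c$ on the side assigned to $x$. The average of $\sum_x\ch(x)\bar c(x)$ over the two assignments is $(k-1)\E_\pi c$, so by~\eqref{eq:mean} we may fix one for which this sum is at most $(1-50\eps)k$. Form $F$ from $T$ by attaching a path of $s+1$ new vertices above the root.

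Let $Q$ and $\delta$ be given by Lemma~\ref{lem:walk}. By Lemma~\ref{lem:split}, split $V(G)$ into $Q$ parts of equal proportion, with error at most $\delta d/2$ for the classes of $\cP_s$. By Lemma~\ref{lem:clean}, take a set $E$ with $|E|\le\beta k$ such that every vertex outside $E$ has at most $\delta d/4$ neighbours in $U\cup E$. Map the root of $F$ to a vertex $v\notin E$ on the appropriate side, and remove $U\cup E\cup\{v\}$ from the parts. Every vertex outside $E$ is now typical.

Put $b(x)=2$ for the new vertices and $b(x)=\bar c(x)+9\eps$ for $x\in V(T)$. Conditions (i) and (ii) of Lemma~\ref{lem:walk} hold by~\eqref{eq:mixed}, and
\[\sum_x\ch(x)b(x)\le2(s+1)+(1-41\eps)k\le(1-11\eps)k.\]
So $F$, and with it $T$, embeds in $G$.

\subsection{The case $|H|>2\Lambda k$}\

\medskip
\noindent\textbf{Step 1 (Cutting up the tree).} Given $s$, let $Q$ and $\delta$ be as in Lemma~\ref{lem:walk}, decreasing $\delta$ if necessary so that $\delta\le\theta$. Let $\ell\ge s+100r/\delta$ be an even constant and put $s'=\lceil100\ell/\theta\rceil$. Let $T_x$ be the subtree formed by $x$ and its descendants. Iterating the map $s\mapsto s'$ from $s=1$ gives $\lceil10/\theta\rceil$ disjoint intervals $(s,s']$. So we may fix $s$ such that the rooted subtrees
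\[K=\{x:|T_x|>s\}\qquad\text{and}\qquad K'=\{x:|T_x|>s'\}\]
satisfy $|K\setminus K'|\le\theta k/10$. The components of $T-K$ are called \emph{twigs}, and each has at most $s$ vertices. The \emph{colour} of a vertex is its depth modulo $2$.

For an even residue $j$ modulo $\ell$, a \emph{segment} is a downward path $x_0x_1\dots x_\ell$ in $K'$ such that $x_0$ has depth congruent to $j$, and each of $x_0,\dots,x_{\ell-1}$ has exactly one child in $K'$. Its \emph{jump vertices} are $x_1,\dots,x_{2r}$. The sets $\{x_1,\dots,x_\ell\}$ of different segments are disjoint, so there are at most $2rk/\ell\le\delta k/50$ jump vertices.

The \emph{side branches} at $x\in K'$ are the trees $T_y$ for which $y\notin K'$ is a child of $x$. All side branches are disjoint. Averaging over the $\ell/2$ even residues, we may fix $j$ so that the side branches at jump vertices have at most $2rk/\ell\le\theta k/50$ vertices in total.

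The tree $K'$ has at most $k/s'$ childless vertices. Its edges therefore split into at most $2k/s'$ downward paths whose inner vertices have one child in $K'$. In each of these paths, all but at most $2\ell$ edges lie in segments. Hence at most
\begin{equation}\label{eq:ordinary}
\theta k/10+4\ell k/s'+1\le\theta k/5
\end{equation}
vertices of $K$ are not among the vertices $x_1,\dots,x_\ell$ of a segment.

\medskip
\noindent\textbf{Step 2 (Preparing the host graph).} Let $F=T-E(K)$, viewed as a forest whose roots are the vertices of $K$. It has depth at most $s$. Let $w_{i,t}$ be the sum of $\ch_F(x)$ over the vertices $x$ that have depth $t$ in $F$ and whose root has colour $i$. Let $A_0,A_1$ be given by Lemma~\ref{lem:hub} for these weights.

Use Lemma~\ref{lem:split} to split $V(G)$ into parts $R_0,R_1,R_2,M_0,M_1$ of proportion $\mu$, and parts $W_1,\dots,W_Q$ of proportion $(1-5\mu)/Q$. We ask for error at most $\delta d/2$ for $A_0$, $A_1$, $Z_0$, $Z_1$, $V(G)$ and the classes of $\cP_s$. Let $W=W_1\cup\dots\cup W_Q$. Then:
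\begin{itemize}
\item each vertex of $A_{1-i}$ has at least $\theta d$ neighbours in each of $A_i\cap R_i$ and $A_i\cap M_i$;
\item each vertex of $G$ has at least $\theta d$ neighbours in $R_2$;
\item each vertex of $H$ has at most a proportion $6\mu$ of its $H$-neighbours outside $W$.
\end{itemize}
We use $A_0\cap R_0$, $A_1\cap R_1$ and $R_2$ as pools of capacity $\lfloor\theta k/2\rfloor$. At any moment, a vertex is \emph{live} if it lies in the $\ell$-core of the graph obtained from $G[A_0\cap M_0,A_1\cap M_1]$ by deleting the used vertices. The set of live vertices only shrinks, and by Lemma~\ref{lem:core} it omits at most $4Lk/\theta$ vertices of this bipartite graph.

\medskip
\noindent\textbf{Step 3 (Embedding the trunk).} We embed $K$ from the root downwards. By default, a vertex of colour $i$ is embedded from the pool $A_i\cap R_i$. When the first vertex $x_0$ of a segment has been mapped to some $v\in A_0$, we look for a \emph{jump} from $v$. This is a walk $vv_1\dots v_{2r}$ in $H$ such that $v_1,\dots,v_{2r}$ are distinct unused vertices of $W$, and $v_{2r}$ lies in $A_0$ and has a live neighbour in $A_1\cap M_1$.

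If there is a jump, we map $x_1,\dots,x_{2r}$ to $v_1,\dots,v_{2r}$, and we map $x_{2r+1},\dots,x_\ell$ greedily to a path in the current $\ell$-core, starting in $A_1\cap M_1$. The side branches at $x_1,\dots,x_{2r}$ are then \emph{postponed} to Step~4. If there is no jump, we say that the segment is \emph{stuck}, and we embed it by the default rule.

Apart from the vertices mapped along jumps, every embedded vertex of colour $i$ lies in $A_i\cap(R_i\cup M_i)$. So all requests are made by eligible vertices. By~\eqref{eq:ordinary} and the following claim, the capacities of the pools are never exceeded.

\begin{claim}
At every moment, at most $2\beta k$ segments have been stuck.
\end{claim}

\begin{proof}
Different segments start at different vertices, and a vertex from which there is no jump never acquires one. So it suffices to show that, at any given moment, there is a jump from all but at most $2\beta k$ vertices of $A_0$.

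Let $U$ be the set of used vertices in $W$, so that $|U|\le\delta k/50$. By Lemma~\ref{lem:clean}, there is a set $E$ with $|E|\le\beta k/\Delta$ such that every vertex outside $E$ has at most $\delta d/10$ neighbours in $U\cup E$.

Let $D$ be the set of vertices of $A_0$ with no live neighbour in $A_1\cap M_1$. Each has at least $\theta d$ neighbours among the at most $4Lk/\theta$ non-live vertices of $A_1\cap M_1$, so
\[|D|\le4L^2k/\theta^2=O(r^4)k.\]
Put $\tau=\gamma/100$. Since $r$ is large and $\Lambda=r^5$, Lemma~\ref{lem:spread} shows that at most $\tau k$ vertices $u$ have $P^{2r-1}(u,D)>2\tau$. By~\eqref{eq:few}, all but at most $\beta k$ vertices $v\in A_0$ have at most a proportion $4\tau$ of their neighbours among these, and hence satisfy $P^{2r}(v,D)\le6\tau\le\gamma/4$.

Let $v\notin E$ be such a vertex, and take $2r$ steps of the random walk on $H$ from $v$. By Lemma~\ref{lem:hub}(c), the walk ends in $A_0\setminus D$ with probability at least $3\gamma/4$. A step from a vertex outside $E$ lands outside $W\setminus(U\cup E)$ with probability at most $7\mu$. So the probability that some step does so is at most $14r\mu\le\gamma/4$. The probability that a vertex of $G$ is repeated is at most $8r^2/d\le\gamma/4$. Thus the walk is a jump with positive probability.
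\end{proof}

\noindent\textbf{Step 4 (Embedding the rest).} Let $U$ and $E$ be as in the proof of the claim, at the end of Step~3. Remove $U\cup E$ from $W_1,\dots,W_Q$. Since $5\mu\le\eps$, every vertex outside $E$ is now typical.

Let $F'$ consist of those trees of $F$ whose roots have been embedded outside $W\cup E$. Suppose that $x$ has depth $t$ in $F'$ and that its root has colour $i$. This root is mapped into $A_i$, and we set $b(x)=\max_{v\in A_i}P^tc(v)$. By Lemma~\ref{lem:hub}(a), we may apply Lemma~\ref{lem:walk}, which embeds the twigs of $F'$ in $W\setminus(U\cup E)$.

What remains are the postponed side branches and the twigs whose parents are mapped into $E$. Together they have at most $\theta k/50+s\Delta|E|\le\theta k/4$ vertices, and we embed them from the pool $R_2$. This completes the proof of Proposition~\ref{prop:bounded}.\qed

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

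After rescaling $\eps$, we may assume that $G$ has average degree at least $(1+100\eps)d$, and that no proper subgraph does. Write $n=|G|$. By minimality, $G$ has minimum degree at least $(1+100\eps)d/2$, and every subgraph $G'$ satisfies $e(G')\le d|G'|$.

Let $L_1=2/\eps$ and $L_{j+1}=2000L_j^3/\eps^6$. The degrees of $G$ sum to at most $2dn$. So for some $j\le\lceil2/\eps\rceil$, writing $L=L_j$ and $L'=L_{j+1}$, at most $\eps dn$ edges meet vertices with degree in $(Ld,L'd]$. Define
\[V_-=\{v:\deg(v)\le Ld\},\qquad V_+=\{v:\deg(v)>L'd\},\qquad B_0=\{v\in V_-:\deg(v,V_+)\ge\eps d\}.\]

\subsection{The case $e(B_0,V_-)<\eps dn$}
The set $V_+$ spans at most $d|V_+|\le2dn/L'\le\eps dn$ edges, and it sends at most $\eps dn$ edges to $V_-\setminus B_0$. So all but at most $4\eps dn$ edges of $G$ lie in the vertex-disjoint graphs $G[V_-\setminus B_0]$ and $G[V_+,B_0]$. One of them has average degree at least $(1+92\eps)d$. If it is the first, then we are done by Proposition~\ref{prop:bounded}.

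Otherwise $G$ contains a bipartite graph with this average degree, with parts $X_0$ and $X_1$, say. Let $k_0,k_1$ be the sizes of the bipartition classes of $T$, and put $d_i=pk_i+\eps d$. Since $d_0+d_1=(1+2\eps)d$, we may label the parts so that
\[e(X_0,X_1)>d_1|X_0|+d_0|X_1|.\]
Successively delete vertices of $X_{1-i}$ with fewer than $d_i$ neighbours in $X_i$, for $i\in\{0,1\}$. Some edges survive. By Lemma~\ref{lem:pool}, we can embed the $i$th class of $T$ from what remains of $X_i$, used as a pool of capacity $k_i$.

\subsection{The case $e(B_0,V_-)\ge\eps dn$}
Put $\gamma=\eps^2/(7L)$, $\theta=\eps\gamma/2$ and $s=\lceil20/\theta\rceil$. Note that $L'>10L/\theta^2$.

\medskip
\noindent\textbf{Step 1 (Preparing the host graph).} Start with $A=V_+$, $B=B_0$ and $C=V_-$, where $B$ and $C$ may overlap. Successively remove
\begin{itemize}
\item from $A$, any vertex $v$ with $\deg(v,B)<\gamma\deg(v)$;
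\item from $B$, any vertex $v$ with $\deg(v,A)<\eps d/2$ or $\deg(v,C)<\gamma d$;
\item from $C$, any vertex $v$ with $\deg(v,B)<\gamma d$.
\end{itemize}
Removals from $A$ destroy at most $2\gamma dn$ edges between $A$ and $B$. So at most $4\gamma n/\eps$ vertices leave $B$ for lack of neighbours in $A$. Hence $e(B,C)$ drops by at most $4\gamma Ldn/\eps+2\gamma dn<\eps dn$, and the final sets are non-empty.

Apply Lemma~\ref{lem:split} to $V_-$, with $\delta=\theta/L$ and the family $\{B,C,V_-\}$. We take four parts $R_B,R_C,M_B,M_C$ of proportion $\eps$, and one part of proportion $1-4\eps$. Let $W$ be the set of vertices of $G$ outside the first four parts. Then:
\begin{itemize}
\item each vertex of $A$ has at least $\theta L'd$ neighbours in each of $B\cap R_B$ and $B\cap M_B$;
\item each vertex of $B$ has at least $\theta d$ neighbours in each of $A$, $C\cap R_C$ and $C\cap M_C$;
\item each vertex of $C$ has at least $\theta d$ neighbours in each of $B\cap R_B$ and $B\cap M_B$;
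\item each vertex $v$ of $G$ has at least $(1-5\eps)\deg(v)$ neighbours in $W$.
\end{itemize}
We use $A$, $B\cap R_B$ and $C\cap R_C$ as pools of capacity $\lfloor\theta k/2\rfloor$. A vertex is \emph{live} if it lies in the $s$-core of the graph obtained from $G[B\cap M_B,C\cap M_C]$ by deleting the used vertices.

Call a vertex of $A$ \emph{stuck} if it has no live neighbour in $B\cap M_B$. Once stuck, it stays stuck. By Lemma~\ref{lem:core}, the non-live vertices of $B\cap M_B$ can be split into at most $5L/\theta$ sets of size at most $k$. A stuck vertex has at least $\theta^2L'd/(5L)>2d$ neighbours in one of these sets. So, by~\eqref{eq:few}, at every moment
\begin{equation}\label{eq:stuck}
\text{at most $5L\beta k/(\theta\Delta)$ vertices are stuck.}
\end{equation}

\medskip
\noindent\textbf{Step 2 (Cutting up the tree).} Working upwards from the leaves, put a vertex into a set $Z$ whenever its remaining subtree has more than $s$ vertices, and remove that subtree. Finally add the root to $Z$. Then $|Z|\le k/s+1$, and all components of $T-Z$ have at most $s$ vertices.

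Call a component \emph{pendant} if none of its vertices has a child in $Z$. Name the bipartition classes of $T$ colours $0$ and $1$, in such a way that the pendant components whose parent has colour $1$ contain at most $k/2$ vertices in total. Call these components \emph{paid}.

At most $|Z|$ components are not pendant. For each of these whose parent has colour $1$, add its top vertex to $Z$. Now $|Z|\le\theta k/5$, and every component of $T-Z$ is either paid or has a parent of colour $0$.

\medskip
\noindent\textbf{Step 3 (The embedding).} We first embed everything except the paid components, from the root downwards. Vertices of $Z$ are embedded from the pool $A$ if they have colour $0$, and from $B\cap R_B$ if they have colour $1$. The parent of an unpaid component is therefore mapped to a vertex of $A$. If this vertex is not stuck, we embed the component greedily in the current $s$-core, with colour $1$ in $B\cap M_B$. If it is stuck, we embed colour $1$ from the pool $B\cap R_B$ and colour $0$ from the pool $C\cap R_C$.

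Throughout, colour $1$ is mapped into $B$ and colour $0$ into $A\cup C$, so all requests are made by eligible vertices. By~\eqref{eq:stuck}, there are at most $|Z|+5Ls\beta k/\theta\le\theta k/4$ requests.

Let $U$ be the set of used vertices in $W$. Then $U\subseteq A$ and $|U|\le|Z|\le\eps k$. Let $E$ be given by Lemma~\ref{lem:clean} with $\delta=\eps$. Every vertex outside $E$ has at least
\[(1-5\eps)(1+100\eps)d/2-4\eps d\ge pk/2+\eps d\]
neighbours in $W\setminus(U\cup E)$. We use this set as a pool of capacity $\lfloor k/2\rfloor$ to embed all paid components whose parents are mapped outside $E$. The other paid components have at most $s\Delta|E|\le s\beta k$ vertices in total, and their parents are mapped into $B$. We embed them from the pools $C\cap R_C$ and $B\cap R_B$, which still have room. This completes the proof of Theorem~\ref{thm:det}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:random}

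Subgraphs of sparse graphs are sparse, and~\eqref{eq:p} implies that $pk\ge C\Delta$. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:det} and the next lemma.

\begin{lemma}
Let $\beta\in(0,1)$, $\Delta\ge2$ and $k\le N$, and suppose that~\eqref{eq:p} holds with $C\ge48/\beta^3$. Then $G(N,p)$ is $(p,k,\Delta,\beta)$-sparse with probability $1-O(1/N)$.
\end{lemma}

\begin{proof}
If sparseness fails, then there are sets $Y$ and $X$, of sizes $1\le y\le2k$ and $x=\lfloor\beta y/\Delta\rfloor+1\le y$, such that $e(X,Y)>pxy+\beta pkx$. For fixed $X$ and $Y$, the quantity $e(X,Y)$ is a sum of independent variables with values in $[0,2]$, and its mean is at most $pxy$. Write $u=k/y\ge1/2$. We use Chernoff's bound, together with the inequalities $(1+t)\log(1+t)-t\ge\frac t2\log(1+t)$ and $\log(1+\beta u)\ge\beta\log(1+u)$. They show that the event has probability at most
\[\exp\Big(-\tfrac14\beta^2pkx\log(1+u)\Big)\le\exp\Big(-\tfrac14C\beta^3y\log(eN/k)\log(1+u)\Big)\le(eN/y)^{-3y}.\]
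In the last step we used that
\[\log(eN/y)\le\log(eN/k)+\log(1+u)\le4\log(eN/k)\log(1+u).\]
There are at most $(eN/y)^{2y}$ choices of $X$ and $Y$, and $\sum_{y=1}^N(y/eN)^y=O(1/N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
The upper bound in (a) is Theorem~\ref{thm:main}. For the lower bound, take $\lfloor N/(k-1)\rfloor$ disjoint sets of $k-1$ vertices and keep only the edges inside them. The resulting graph contains no tree on $k$ vertices, and by Chernoff's bound it has at least $(1-2\eps)pkN/2$ edges with high probability.

In (b) and (c) we may assume that $N$ is the least integer allowed. With high probability, $G(N,p)$ has $(1+o(1))p\binom N2$ edges. In (b), the largest colour class then has average degree at least $(1+\eps/2)pk$. In (c), if there is no blue $F$, then~\eqref{eq:turan} with small $\eta$ shows that the red graph has average degree at least $(1+\eps/(2r))pk$. In both cases Theorem~\ref{thm:main} applies.
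\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pseudo}]
Let $\beta$ be given by Theorem~\ref{thm:det} and put $C=\beta^{-3/2}$. Given $Y$, let $X$ be the set of vertices with more than $p|Y|+\beta pk$ neighbours in $Y$. Then $\beta pk|X|\le\lambda\sqrt{|X||Y|}$, and so
\[|X|\le\Big(\frac{\lambda}{\beta pk}\Big)^2|Y|\le\frac{\beta|Y|}{\Delta}.\]
Thus $\Gamma$ is $(p,k,\Delta,\beta)$-sparse, and Theorem~\ref{thm:det} applies to each of its subgraphs.
\end{proof}

\end{document}
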